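\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}
\newcommand{\eps}{\varepsilon}
\newcommand{\erh}{Erd\H{o}s--Hajnal}


\begin{document}
\title{A short proof of Erd\H{o}s--Hajnal for the five-vertex path}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05C35, 05C55, 05C69, 05C75}

\begin{abstract}
We give a short, self-contained proof of the theorem of Nguyen, Scott, and Seymour that the five-vertex path $P_5$ satisfies the \erh{} conjecture and has the polynomial R\"odl property. The exponents are explicit: an $n$-vertex graph with no induced $P_5$ has a clique or stable set of size at least $n^{1/12}$. The proof is an induction on $n$, based on partitioning the nonneighbours of a vertex greedily into maximum cliques.
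\end{abstract}
\maketitle

\section{Introduction}

Graphs in this paper are finite and simple. For a graph $G$, we write $|G|$ for its number of vertices, $\overline G$ for its complement, and $\alpha(G)$ and $\omega(G)$ for the largest sizes of a stable set and of a clique. We call $G$ \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$. Erd\H{o}s and Hajnal~\cite{eh77,eh89} proposed the following.

\begin{conjecture}\label{conj:eh}
Each graph $H$ admits a constant $c>0$ such that $\max(\alpha(G),\omega(G))\ge |G|^c$ for all $H$-free graphs $G$.
\end{conjecture}

For graphs $H$ on five vertices, the substitution theorem of Alon, Pach, and Solymosi~\cite{aps} leaves three cases up to complementation. The bull was settled by Chudnovsky and Safra~\cite{bull}, and the five-cycle by Chudnovsky, Scott, Seymour, and Spirkl~\cite{c5}. The last case, the path $P_5$, was settled by Nguyen, Scott, and Seymour~\cite{p5}, after partial results in~\cite{bb,near}. Their proof starts from R\"odl's theorem and the comb lemma of~\cite{c5}, and runs two rounds of iterative sparsification, joined by a construction of long blockades.

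Several later papers contain the $P_5$ case:
\begin{itemize}
\item Huang, Ju, and Zhou~\cite{hjz} developed the method of~\cite{p5} into a framework that also covers two six-vertex graphs.
\item Nguyen~\cite{chi} proved that $P_5$-free graphs are polynomially $\chi$-bounded, using the result of~\cite{p5} in the proof.
\item Huang, Zhou, and Zhou~\cite{hzz}, and independently Nguyen~\cite{paths}, proved Conjecture~\ref{conj:eh} for every path. Both proofs use R\"odl's theorem, combs, blockades, and iterative sparsification. (Further machine-generated manuscripts on longer paths are reported in~\cite{paths}; we have not examined those.)
\end{itemize}
We show that for $P_5$ none of these tools is needed, and that a direct induction gives a small explicit exponent.

\begin{theorem}\label{thm:eh}
Every $P_5$-free graph $G$ satisfies $|G|\le(\alpha(G)\omega(G))^6$. In particular, $G$ has a clique or stable set of size at least $|G|^{1/12}$.
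\end{theorem}

The exponent $6$ cannot be lowered below $2$. Indeed, graphs with $\alpha\le2$ are $P_5$-free, and Erd\H{o}s~\cite{erdos} showed that there are such graphs with $n$ vertices and $\omega=O(\sqrt n\log n)$.

The main theorem of~\cite{p5} is stated in a stronger form. For $\eps>0$, call $G$ \emph{$\eps$-sparse} if all its degrees are at most $\eps|G|$, and \emph{$\eps$-restricted} if $G$ or $\overline G$ is $\eps$-sparse. R\"odl~\cite{rodl} proved the following, which we quote only for context.

\begin{theorem}\label{thm:rodl}
Given a graph $H$ and $\eps\in(0,\frac12)$, one can choose $\delta>0$ so that each $H$-free graph $G$ contains an $\eps$-restricted induced subgraph on at least $\delta|G|$ vertices.
\end{theorem}

If one can take $\delta=\eps^d$ with $d$ depending only on $H$, then $H$ is said to have the \emph{polynomial R\"odl property}. Fox and Sudakov~\cite{fs} conjectured that this is always possible, and the main theorem of~\cite{p5} confirms it for $P_5$. We prove that theorem too, again with an explicit exponent.

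\begin{theorem}\label{thm:main}
For every $\eps\in(0,\frac12)$, every $P_5$-free graph $G$ has an $\eps$-restricted induced subgraph with at least $\eps^{300}|G|$ vertices.
\end{theorem}

The step from Theorem~\ref{thm:eh} to Theorem~\ref{thm:main} is a counting argument of Buci\'c, Fox, and Pham~\cite{bfp}, which we include in full. No outside result is used in the proof of either theorem.

\section{Some definitions}\label{sec:defs}

Let $G$ be a graph. The set of neighbours of a vertex $v$ is $N(v)$, and $N[v]:=N(v)\cup\{v\}$. For $X\subseteq V(G)$, we abbreviate $\alpha(G[X])$ and $\omega(G[X])$ to $\alpha(X)$ and $\omega(X)$. The \emph{components} of $X$ are the vertex sets of the components of $G[X]$.

Two disjoint sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. A vertex $u$ \emph{misses} $X$ if $X\not\subseteq N(u)$; in particular, every vertex of $X$ misses $X$. A vertex $u\notin X$ is \emph{mixed} on $X$ if it misses $X$ but has a neighbour in $X$.

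Let $B\subseteq V(G)$.
\begin{itemize}
\item A \emph{module} of $B$ is a nonempty set $M\subseteq B$ on which no vertex of $B\setminus M$ is mixed. If $B$ is nonempty then it is a module of itself; and a module of a module of $B$ is a module of $B$.
\item A \emph{greedy partition} of $B$ is a partition $(K_1,\ldots,K_r)$ of $B$ into nonempty cliques such that $|K_i|=\omega(K_i\cup\cdots\cup K_r)$ for each $i$. One is obtained by repeatedly removing a maximum clique.
\item $B$ is \emph{good} if $|X|\le(\alpha(X)\omega(X))^6$ for every $X\subseteq B$.
\end{itemize}

\section{The idea of the proof}\label{sec:sketch}

This section is informal, and nothing later depends on it. Let $\tau>0$ be small, and let $G$ be a smallest $P_5$-free graph with $\alpha\omega<n^\tau$, where $n=|G|$, $\alpha=\alpha(G)$, and $\omega=\omega(G)$. (Minimal counterexamples of this kind are used in~\cite{c5}.) The hard case is when $G$ is very dense. So suppose that a vertex $v$ has a set $B$ of $yn$ nonneighbours, where $y$ is small, and that no vertex has more.

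We would like to find a clique $K$ missed by far fewer than $|K|n/\omega$ vertices. We could then pass to the common neighbours of $K$ and repeat, and eventually build a clique of size more than $\omega$. The trivial bound of about $|K|yn$ on the number of vertices missing $K$ is much too weak for this.

The remedy is to take a greedy partition of $B$. If $u$ is a neighbour of $v$, then the components of $B\setminus N(u)$ are modules of $B$. A maximum clique that enters a module must take a maximum clique of that module. Thus the greedy partition uses up each module $M$ quickly: by the minimality of $G$, only $O(\alpha(M)|M|^{1-\tau})$ of its cliques meet $M$. The stability numbers of the components add up to at most $\alpha$, so a neighbour of $v$ with $m$ nonneighbours in $B$ misses only $O(\alpha m^{1-\tau})$ cliques. This estimate is the new step, and it replaces both rounds of sparsification in~\cite{p5}.

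On average $m=O(y^2n)$, so the total number of misses is $O(y^{2-2\tau}n^2/\omega)$. The sizes of the cliques add up to $yn$. Hence some clique $K$ is missed by only $O(y^{1-2\tau})|K|n/\omega$ vertices, as we wanted.

One could reduce to the dense case by using Theorem~\ref{thm:rodl} together with a lemma of Bousquet, Lagoutte, and Thomass\'e~\cite{blt} on sparse graphs. But the same estimate does this job directly. It shows that every vertex has small or very large degree, and a version of the Gy\'arf\'as path argument~\cite{gyarfas,blt} then shows that few vertices have small degree.

\section{Preliminaries}\label{sec:prelim}

The hypothesis of being $P_5$-free enters only through the following standard observation. The same five-vertex configuration is used, in the complement, in the proof of~\cite[Lemma 5.2]{p5}.

\begin{lemma}\label{lem:module}
Let $uv$ be an edge of a $P_5$-free graph $G$, and let $B\subseteq V(G)\setminus N(v)$. Then every component of $B\setminus N(u)$ is a module of $B$.
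\end{lemma}

\begin{proof}
Suppose that $b\in B\setminus M$ is mixed on a component $M$ of $B\setminus N(u)$. Since $b$ has a neighbour in $M$ and is not in $M$, it is adjacent to $u$. Since $G[M]$ is connected, it has an edge $xy$ with $b$ adjacent to $x$ and not to $y$. Each of $b,x,y$ has a neighbour in $B$, and so differs from $v$. Thus $v,u,b,x,y$ are the vertices, in order, of an induced path, a contradiction. This proves Lemma~\ref{lem:module}.
\end{proof}

\section{Using a greedy partition}\label{sec:greedy}

We first show, for an arbitrary graph, that a module meets few cliques of a greedy partition.

\begin{lemma}\label{lem:greedy}
Let $G$ be a graph, let $(K_1,\ldots,K_r)$ be a greedy partition of a good set $B\subseteq V(G)$, and let $M$ be a module of $B$. Then $M$ meets at most $\frac65\alpha(M)|M|^{5/6}$ of $K_1,\ldots,K_r$.
\end{lemma}

\begin{proof}
For $1\le i\le r$ let $M_i:=M\cap(K_i\cup\cdots\cup K_r)$, and let $M_{r+1}:=\emptyset$. Suppose that $K_i$ meets $M$. Every vertex of $K_i\setminus M$ has a neighbour in the module $M$, and so $K_i\setminus M$ is complete to $M$. Hence we can replace $K_i\cap M$ by any clique in $M_i$ and still have a clique in $K_i\cup\cdots\cup K_r$. Since the partition is greedy and $B$ is good, it follows that
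\[|M_i|-|M_{i+1}|=|K_i\cap M|=\omega(M_i)\ge |M_i|^{1/6}/\alpha(M).\]
By the concavity of $t\mapsto t^{5/6}$,
\[|M_i|^{5/6}-|M_{i+1}|^{5/6}\ge\frac56|M_i|^{-1/6}\bigl(|M_i|-|M_{i+1}|\bigr)\ge\frac5{6\alpha(M)}.\]
As $i$ runs from $1$ to $r+1$, the quantity $|M_i|^{5/6}$ falls from $|M|^{5/6}$ to $0$ without ever increasing, so there are at most $\frac65\alpha(M)|M|^{5/6}$ such steps. This proves Lemma~\ref{lem:greedy}.
\end{proof}

Combining this with Lemma~\ref{lem:module} gives the key estimate.

\begin{lemma}\label{lem:key}
Let $G$ be $P_5$-free, let $v\in V(G)$, and let $(K_1,\ldots,K_r)$ be a greedy partition of a nonempty good set $B\subseteq V(G)\setminus N(v)$. Then:
\begin{itemize}
\item $r\le\frac65\alpha(G)|B|^{5/6}$; and
\item if $u\in N(v)$, $m\ge0$, and every component of $B\setminus N(u)$ has size at most $m$, then $u$ misses at most $\frac65\alpha(G)m^{5/6}$ of $K_1,\ldots,K_r$.
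\end{itemize}
\end{lemma}

\begin{proof}
The first statement is Lemma~\ref{lem:greedy} with $M=B$. For the second, let $D_1,\ldots,D_t$ be the components of $B\setminus N(u)$. They are modules of $B$ by Lemma~\ref{lem:module}, and $\sum_j\alpha(D_j)\le\alpha(G)$ because they are pairwise anticomplete. Every clique $K_i$ missed by $u$ meets some $D_j$. By Lemma~\ref{lem:greedy}, the number of such cliques is at most
\[\sum_{j=1}^t\frac65\alpha(D_j)|D_j|^{5/6}\le\frac65\alpha(G)m^{5/6}.\]
This proves Lemma~\ref{lem:key}.
\end{proof}

\section{The proof of Theorem~\ref{thm:eh}}\label{sec:eh}

We now prove Theorem~\ref{thm:eh}, in the following form.

\begin{theorem}\label{thm:eh2}
Every $P_5$-free graph $G$ satisfies $|G|\le(\alpha(G)\omega(G))^6$.
\end{theorem}

\begin{proof}
Let $G$ be a counterexample with $n:=|G|$ minimum, and write $V:=V(G)$, $\alpha:=\alpha(G)$, and $\omega:=\omega(G)$. Every proper subset of $V$ is good. Also $n\ge2$, so $\alpha\omega\ge2$ and therefore $n>64$. Let $w:=n/64>1$; then
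\begin{equation}\label{eq:crit}
\alpha\omega<n^{1/6}=2w^{1/6}.
\end{equation}

Call a set of vertices \emph{large} if its size is at least $w$. If $X$ is large, then $\alpha(X)\omega(X)>\alpha\omega/2$: this is trivial for $X=V$, and otherwise it follows from \eqref{eq:crit} because $X$ is good. Hence
\begin{equation}\label{eq:large}
\alpha(X)>\alpha/2\quad\text{and}\quad\omega(X)>\omega/2\qquad\text{for every large set }X.
\end{equation}
In particular, no two disjoint large sets are complete or anticomplete to each other.

A \emph{core} of a large set $B$ is a large module $C$ of $B$ that is minimal under inclusion. By its minimality, $C$ has no large module other than itself. Fewer than $w$ vertices of $B\setminus C$ are complete to $C$, and fewer than $w$ are anticomplete to $C$; so $|C|>|B|-2w$.

\begin{claim}\label{claim:core}
Let $v\in V$, let $B\subseteq V\setminus N(v)$ with $|B|\ge8w$, and let $C$ be a core of $B$. Let $A$ be the set of vertices in $N(v)$ with a neighbour in $C$. Then every vertex in $A$ has degree more than $3w$, and $|A|<2w$.
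\end{claim}

\begin{subproof}
We may assume that $A\ne\emptyset$, so $C\ne V$ and $C$ is good. Note that $|C|>6w$. Let $(K_1,\ldots,K_r)$ be a greedy partition of $C$, and let $u\in A$. By Lemma~\ref{lem:module}, the components of $C\setminus N(u)$ are modules of $C$. None of them equals $C$, so none is large. By Lemma~\ref{lem:key} and \eqref{eq:crit}, the number of cliques $K_i$ missed by $u$ is at most
\[\frac65\alpha w^{5/6}<\frac{12w}{5\omega}.\]
Each clique has at most $\omega$ vertices, so $u$ has more than $6w-\frac{12}5w>3w$ neighbours in $C$.

Let $I:=\{i:|K_i|>\omega/2\}$. By \eqref{eq:large}, $i\in I$ whenever $K_i\cup\cdots\cup K_r$ is large. So the cliques $K_i$ with $i\in I$ cover more than $|C|-w>5w$ vertices, and $|I|>5w/\omega$. Thus every $u\in A$ misses fewer than half of these cliques. By averaging, there exist $i\in I$ and $A'\subseteq A$ complete to $K_i$ with $|A'|\ge|A|/2$. Then $\omega(A')\le\omega-|K_i|<\omega/2$, so $A'$ is not large by \eqref{eq:large}, and $|A|<2w$. This proves Claim~\ref{claim:core}.
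\end{subproof}

Let $L$ be the set of vertices of degree less than $3w$.

\begin{claim}\label{claim:degrees}
Every $v\in V\setminus L$ satisfies $|V\setminus N(v)|<8w$; and $|L|<14w$.
\end{claim}

\begin{subproof}
Suppose that $|V\setminus N(v)|\ge8w$, and let $C$ be a core of $V\setminus N(v)$. By Claim~\ref{claim:core}, fewer than $2w$ neighbours of $v$ have a neighbour in $C$. The others form a set anticomplete to $C$, so there are fewer than $w$ of them. Hence $v\in L$, which gives the first statement.

Now suppose that $|L|\ge14w$. Let $X$ be a core of $L$, choose $v\in X$, and let $B:=X\setminus N[v]$. Then $|B|>12w-3w-1>8w$. Let $C$ be a core of $B$. Since $C$ is a large proper subset of $X$, it is not a module of $X$, and so some $u\in X\setminus C$ is mixed on $C$. We have $u\notin B$ since $C$ is a module of $B$, and $u\ne v$ since $v$ has no neighbour in $C$. Thus $u\in N(v)$, and Claim~\ref{claim:core} shows that $u$ has degree more than $3w$, although $u\in L$. This proves Claim~\ref{claim:degrees}.
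\end{subproof}

It remains to bound the dense part $V\setminus L$. Let $\lambda:=\frac35\alpha n^{5/6}$.

\begin{claim}\label{claim:dense}
Every $Y\subseteq V\setminus L$ satisfies $|Y|\le\lambda\,\omega(Y)$.
\end{claim}

\begin{subproof}
Suppose that $Y$ is a minimal counterexample; then $Y\ne\emptyset$. Choose $v\in Y$ such that $B:=Y\setminus N(v)$ has maximum size. Then $v\in B$, and $|B|<8w=n/8$ by Claim~\ref{claim:degrees}; so $B$ is nonempty and good. Let $(K_1,\ldots,K_r)$ be a greedy partition of $B$, and let $Y_i$ be the set of vertices in $Y$ that miss $K_i$. The set $Y\setminus Y_i$ is a proper subset of $Y$ and is complete to $K_i$. By the minimality of $Y$,
\[|Y\setminus Y_i|\le\lambda\bigl(\omega(Y)-|K_i|\bigr)<|Y|-\lambda|K_i|,\]
and so $|Y_i|>\lambda|K_i|$ for each $i$.

Put $m_u:=|B|$ for $u\in B$, and $m_u:=|B\setminus N(u)|$ for $u\in Y\setminus B$. Since $Y\setminus B\subseteq N(v)$, the two parts of Lemma~\ref{lem:key} show that each $u\in Y$ belongs to at most $\frac65\alpha m_u^{5/6}$ of $Y_1,\ldots,Y_r$. By the choice of $v$,
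\[\sum_{u\in Y}m_u\le|B|^2+\sum_{b\in B}|Y\setminus N(b)|\le2|B|^2.\]
Therefore, by H\"older's inequality,
\[\lambda|B|<\sum_{i=1}^r|Y_i|\le\frac65\alpha\sum_{u\in Y}m_u^{5/6}\le\frac65\alpha n^{1/6}\bigl(2|B|^2\bigr)^{5/6}\le\frac{12}5\alpha n^{1/6}|B|^{5/3}.\]
Since $|B|^{2/3}<(n/8)^{2/3}=n^{2/3}/4$, this gives $\lambda<\frac35\alpha n^{5/6}$, a contradiction. This proves Claim~\ref{claim:dense}.
\end{subproof}

From Claims~\ref{claim:degrees} and~\ref{claim:dense} and from \eqref{eq:crit}, we obtain
\[n=|L|+|V\setminus L|<14w+\frac35\alpha\omega n^{5/6}<\frac{14}{64}n+\frac35n<n,\]
which is impossible. This proves Theorem~\ref{thm:eh2}.
\end{proof}

\section{Deducing Theorem~\ref{thm:main}}\label{sec:rodl}

The argument in this section is due to Buci\'c, Fox, and Pham~\cite{bfp}; we have only traded their sharp bounds for simpler arithmetic. It begins with a version of a lemma of Kleitman and Winston~\cite{kw}, in which we take $0^0=1$.

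\begin{lemma}\label{lem:count}
Let $\eps\in(0,1)$ and $m>0$, and let $G$ be an $n$-vertex graph in which every $\eps$-sparse induced subgraph has at most $m$ vertices. Let $0\le\ell\le k$ be integers with $(1-\eps)^\ell n\le m$. Then $G$ has at most $n^\ell m^{k-\ell}$ stable sets of size $k$.
\end{lemma}

\begin{proof}
We use induction on $n$. If $n\le m$, there are at most $n^k\le n^\ell m^{k-\ell}$ such sets. Otherwise $\ell\ge1$, and some vertex $v$ has degree more than $\eps n$. By the inductive hypothesis, at most $(n-1)^\ell m^{k-\ell}$ stable sets of size $k$ avoid $v$. The graph $G\setminus N[v]$ has at most $\min(n-1,(1-\eps)n)$ vertices. Applying the inductive hypothesis to it, with $\ell-1$ and $k-1$, we see that at most $(n-1)^{\ell-1}m^{k-\ell}$ stable sets of size $k$ contain $v$. The total is at most $n(n-1)^{\ell-1}m^{k-\ell}\le n^\ell m^{k-\ell}$. This proves Lemma~\ref{lem:count}.
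\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta:=\eps^{300}$, $\ell:=\lceil300\eps^{-2}\rceil$, $k:=2\ell$, and $s:=k^{12}$. Since $k\le2^{10}\eps^{-2}\le\eps^{-12}$, we have
\[\delta s^2\le\eps^{300-288}<\tfrac12;\qquad\text{and also}\qquad(1-\eps)^\ell\le e^{-300/\eps}\le\delta.\]
Suppose that an $n$-vertex $P_5$-free graph $G$ has no $\eps$-restricted induced subgraph with at least $\delta n$ vertices. Graphs with at most one vertex are $\eps$-restricted, so $\delta n>1$ and hence $n>s$.

Let $h$ be the number of $k$-vertex sets that are cliques or stable sets of $G$. By Theorem~\ref{thm:eh}, every set of $s$ vertices contains one of them; and so
\[h\ge\binom ns\Big/\binom{n-k}{s-k}=\binom nk\Big/\binom sk\ge(n/s)^{2\ell}.\]
On the other hand, Lemma~\ref{lem:count}, applied to $G$ and to $\overline G$ with $m=\delta n$, gives $h\le2n^\ell(\delta n)^\ell$. Thus $1\le2(\delta s^2)^\ell<2^{1-\ell}\le1$, a contradiction. This proves Theorem~\ref{thm:main}.
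\end{proof}

\end{document}
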